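\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathrm N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\phat}{\widehat\phi}
\newcommand{\Us}{U_{\mathrm{split}}}
\newcommand{\sumk}{\sideset{}{^*}\sum}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[One-level densities for CM Gr\"ossencharakters: a short proof]
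{One-level densities for Gr\"ossencharakters of CM elliptic curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi_d$ be the Gr\"ossencharakter of the elliptic curve $y^2=x^3-dx$, with $d$ odd and
square-free. David, Devin and Waxman computed the one-level density for the $L$-functions of
the powers $\xi_d^k$, with $k$ in a fixed class modulo $8$, for Fourier support in $(-1,1)$ and
to all orders in the inverse logarithm of the conductor. We give a short proof of their theorem,
including the explicit constants. The inert and ramified primes are read off from a single
Laurent expansion, and the split primes are bounded by a harmonic sum. Neither the prime number
theorem nor a zero-free region is needed, and the argument also covers Fourier support in the
closed interval $[-1,1]$.
\end{abstract}

\maketitle

\section{Introduction}

For an odd square-free integer $d$, the elliptic curve $E_d: y^2=x^3-dx$ has complex
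multiplication by $\Z[i]$, and $L(s,E_d)=L(s-\frac12,\xi_d)$ for the Gr\"ossencharakter $\xi_d$
of \eqref{def-xi}. Write $\xi_{d,k}$ for the primitive character that induces $\xi_d^k$, and
$\ff_{d,k}$ for its conductor. This note concerns the low-lying zeros in the eight families
\[
\cF_d^\alpha:=\{L(s,\xi_{d,k}) : k\ge1,\ k\equiv\alpha \md 8\},\qquad \alpha\in\{1,\dots,8\}.
\]
According to Katz and Sarnak \cite{KS}, such zeros should be distributed like the eigenvalues
near $1$ of large random matrices from a classical compact group.

By a \emph{test function} we mean an even Schwartz function $\phi$ for which
$\phat(u):=\int_\R\phi(x)e^{-2\pi iux}\dd x$ has compact support. Such a function is entire, and
decays rapidly in every horizontal strip. Put
\begin{align*}
\cD(\phi,\xi_{d,k})&:=\sum_{\gamma}\phi\Big(\frac{\gamma\log(k^2\N(\ff_{d,k}))}{2\pi}\Big),&
\cD(K;\phi,\cF_d^\alpha)&:=\frac8K\sum_{\substack{1\le k\le K\\ k\equiv\alpha\md 8}}
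\cD(\phi,\xi_{d,k}),
\end{align*}
where $\frac12+i\gamma$ runs, with multiplicity, over the non-trivial zeros of $L(s,\xi_{d,k})$.
We do not assume that $\gamma$ is real. Our aim is a short proof of the following result of
David, Devin and Waxman \cite[Thm.~1.1]{DDW}, which we state uniformly in $d$ and $K$.

\begin{thm}\label{thm-main}
Suppose that $d$ is odd and square-free, that $\alpha\in\{1,\dots,8\}$ and $J\ge1$, and that
$\phi$ is a test function with $\mathrm{supp}(\phat)\subset[-\nu,\nu]$, where $0<\nu<1$. Set
$M:=\N(\ff_{d,\alpha})^{1/2}$, with $\ff_{d,\alpha}$ as in \eqref{conductor}. For $K\ge8$,
\begin{multline*}
\cD(K;\phi,\cF_d^\alpha)=\phat(0)-\frac{(-1)^\alpha}{2}\int_\R\phat(u)\dd u
+\sum_{m=1}^J\frac{C_m(d,\alpha,\phi)}{(\log(KM))^m}\\
+O\Big(\frac{1+\log|d|}{(\log(KM))^{J+1}}+\frac{(KM)^\nu\log(KM)}{K}\Big).
\end{multline*}
The coefficients are defined by \eqref{def-c} and \eqref{def-C}, and the implied constant
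depends only on $J$, $\phi$ and $\nu$.
\end{thm}

\begin{rem}
Once $K\ge M^{(1+\nu)/(1-\nu)}$ we have $(KM)^\nu/K\le(KM)^{-(1-\nu)/2}$, and the first error
term absorbs the second. This gives the statement in \cite{DDW}, where $K\to\infty$ and the
dependence on $\phi$ is left implicit. The coefficients are those of \cite[Prop.~5.1]{DDW}. The
main term is symplectic for even $\alpha$ and orthogonal for odd $\alpha$.
\end{rem}

The characters with $4\mid k$ were first treated by Waxman \cite{Wa}, who computed one
lower-order term, and Holm \cite{Holm} did the same for the other imaginary quadratic fields of
class number one. We keep the outline of \cite{Wa,DDW}: apply the explicit formula, sort the
primes by splitting type, and sum a geometric series in $k$ at each split prime. The
simplification is in the two steps that take up most of the proof in \cite{DDW}.

The first is the evaluation of the inert and ramified primes. In \cite[\S\S3--4]{DDW}, three
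sums are expanded separately, one of them by the prime number theorem in arithmetic progressions.
The resulting integrals are then evaluated with Perron's formula and zero-free regions. Here the
whole contribution is one integral of one Dirichlet series, taken inside its half-plane of
absolute convergence. The pole gives the symmetry type, the other Laurent coefficients are the
required constants, and a trivial bound controls the remainder. The factorization of this series
into familiar pieces is as in \cite{Wa} and \cite[\S4]{DDW}. Rescaling and expanding at the pole
is customary in calculations with the Ratios Conjecture \cite{CS,Wa}. The observation that a
cutoff which is smooth on the logarithmic scale makes zero-free regions unnecessary is borrowed
from sieve theory, see Green and Tao \cite[App.~D]{GT}.

The second is the bound for the split primes. In \cite[\S\S5--6]{DDW}, following \cite{Wa}, the
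angles of prime powers are bounded away from $\frac\pi4\Z$, each prime power is surrounded by a
small polar box, and the sum is compared with a singular double integral. We sum instead over all
lattice points $a\pm bi$ with $0<b<a$, and bound each term by a constant times
$\frac1b+\frac1{a-b}$. A Cartesian estimate of the same kind is used by Gao \cite[\S3]{Gao} for
moments of central values of angular Hecke $L$-functions.

No result of these papers is used below. Apart from Stirling's formula and elementary facts about
$\zeta(s)$ and $L(s,\chi_4)$ at $s=1$, we quote only quartic reciprocity, Hecke's functional
equation and the explicit formula. These are recalled in Section~\ref{background}, where the
conductors are also computed. Section~\ref{single} treats one character at a time, and
Section~\ref{average} takes the average over $k$. Section~\ref{split} bounds the split primes,
which finishes the proof, and ends with the extension to support in $[-1,1]$.

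\section{Background}\label{background}

\subsection{Quartic Residue Symbol}
The facts in this subsection are in \cite[Ch.~9]{IR}. For a prime ideal $\fp\nmid2$ of $\Z[i]$,
let $\chi_\fp:(\Z[i]/\fp)^\times\to\{\pm1,\pm i\}$ be the character of order $4$ with
$\chi_\fp(z)\equiv z^{(\N(\fp)-1)/4}\md\fp$. Define $\chi_\fa$ for all $\fa$ coprime to $2$ by
multiplicativity in $\fa$. Then $\chi_\fa(i)=i^{(\N(\fa)-1)/4}$.

Call $z$ \emph{primary} if $z\equiv1\md{2+2i}$. For $z$ coprime to $2$ there is exactly one unit
$u(z)$ such that $u(z)z$ is primary, and $u$ is an isomorphism from $(\Z[i]/(2+2i))^\times$ to
$\{\pm1,\pm i\}$. For coprime primary $y$ and $z$, quartic reciprocity says that
\begin{equation}\label{reciprocity}
\chi_{(z)}(y)=(-1)^{\frac{\N(y)-1}4\frac{\N(z)-1}4}\chi_{(y)}(z).
\end{equation}

\subsection{Gr\"ossencharakters and Their Conductors}
The character attached to $E_d$ is given, for $z$ coprime to $2d$, by
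\begin{equation}\label{def-xi}
\xi_d((z)):=\overline{\chi}_{(z)}(d)\,u(z)\,\frac z{|z|}.
\end{equation}
As usual, $\xi_{d,k}$ vanishes on the ideals that are not coprime to its conductor.

\begin{lem}\label{characters}
For $k\ge1$ we have
\begin{equation}\label{conductor}
\ff_{d,k}=\begin{cases}
((2+2i)d)&\text{if $k$ is odd and }d\equiv1\md4,\\
(4d)&\text{if $k$ is odd and }d\equiv3\md4,\\
(2d)&\text{if }k\equiv2\md4,\\
(1)&\text{if }k\equiv0\md4.
\end{cases}
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] $\xi_{d,k+8}((z))=(z/|z|)^8\,\xi_{d,k}((z))$ for all non-zero $z\in\Z[i]$;
\item[(ii)] $\xi_{d,k}((1+i))$ equals $(-1)^{k/4}$ if $4\mid k$, and $0$ otherwise;
\item[(iii)] for a prime $p\equiv3\md4$, the value $\xi_{d,k}((p))$ is $0$ if $p\mid d$ and
$4\nmid k$, and is $(-1)^k$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\epsilon=\pm1$ with $\epsilon d\equiv1\md4$. Then $\epsilon d$ is primary and its norm is
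$1$ modulo $8$, so \eqref{reciprocity} gives
$\chi_{(z)}(d)=\epsilon^{(\N(z)-1)/4}\chi_{(d)}(u(z)z)$. Hence
\[
\xi_d((z))=\overline\chi_{(d)}(z)\,\eta(z)\,\frac z{|z|},\qquad
\eta(z):=\epsilon^{(\N(z)-1)/4}u(z)^{r},
\]
where $r:=1-(d^2-1)/4$ is odd and $\eta$ is a character modulo $4$.

If $4\mid k$, this shows that $\xi_{d,k}((z))=(z/|z|)^k$, with conductor $(1)$. If $4\nmid k$,
then $\overline\chi_{(d)}^{\,k}$ has conductor $(d)$, because $(d)$ is a product of distinct
prime ideals. For $k\equiv2\md4$, the character $\eta^k=u^2$ has conductor $(2)$. For odd $k$ we
have $\eta^k(-1)=-1$, so $\eta^k$ is not defined modulo $2$. It is defined modulo $2+2i$ exactly
when $\epsilon=1$, since it takes the value $\epsilon$ at the primary element $-1+2i$. This proves
\eqref{conductor} and (ii). Part (i) holds because $(\overline\chi_{(d)}\eta)^8$ is trivial.

In (iii) only the case $p\nmid d$ remains. There $u(p)=-1$ and
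$\chi_{(p)}(d)\equiv(d^{p-1})^{(p+1)/4}\equiv1\md p$, so $\xi_d((p))=-1$.
\end{proof}

\subsection{The Explicit Formula}
From now on $k$ is a positive integer with $k\equiv\alpha\md8$, and $\sum_k^*$ denotes the sum
over all such $k\le K$. By \eqref{conductor}, $\N(\ff_{d,k})=M^2$ for all these $k$. We abbreviate
\[
\cL_t:=\log(tM),\qquad \Delta:=1+\log|d|,\qquad |\fa|:=\N(\fa)^{1/2}.
\]
Since $\alpha M\ge2\sqrt2$, we have $\cL_t>1$ for $t\ge\alpha$. When $4\mid\alpha$, neither the
family nor the coefficients depend on $d$, and we may take $d=1$. Thus $|d|\le M$ in all cases,
and $\Delta\le\cL_K$ for $K\ge8$. Implied constants may depend on $J$, $\phi$ and $\nu$, but not
on $d$, $k$ or $K$.

By Hecke's theorem \cite[Thm.~3.8]{IK}, the function
$L^*(s,\xi_{d,k}):=(M/\pi)^s\,\Gamma(s+\frac k2)L(s,\xi_{d,k})$ is entire, and equals
$L^*(1-s,\overline\xi_{d,k})$ up to a constant of modulus one. The explicit formula
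\cite[Thm.~5.12]{IK} therefore reads
\begin{multline}\label{explicit}
\cD(\phi,\xi_{d,k})=\frac1{\cL_k}\int_\R\phi(x)\Big(\log\frac M\pi
+\re\frac{\Gamma'}{\Gamma}\Big(\frac{k+1}2+\frac{\pi ix}{\cL_k}\Big)\Big)\dd x\\
-\frac1{\cL_k}\sum_{\fa}\frac{\Lambda(\fa)\re\xi_{d,k}(\fa)}{|\fa|}\,
\phat\Big(\frac{\log|\fa|}{\cL_k}\Big),
\end{multline}
where $\Lambda(\fa)=\log\N(\fp)$ if $\fa=\fp^n$ with $\fp$ prime and $n\ge1$, and
$\Lambda(\fa)=0$ otherwise.

\section{Computing $\cD(\phi,\xi_{d,k})$}\label{single}

The powers of split primes are the prime powers with $\fa\ne\overline\fa$. Their contribution to
\eqref{explicit} is
\begin{equation}\label{def-U}
\Us(k):=-\frac1{\cL_k}\sum_{\fa\ne\overline\fa}\frac{\Lambda(\fa)\re\xi_{d,k}(\fa)}{|\fa|}\,
\phat\Big(\frac{\log|\fa|}{\cL_k}\Big).
\end{equation}
On the other prime powers, $\xi_{d,k}$ is real and agrees with $\xi_{d,\alpha}$, by
Lemma~\ref{characters}. We collect them, together with a constant that will come from the
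$\Gamma$-factor, in the function
\begin{equation}\label{def-G}
G(w):=-\log2\pi-\sum_{\fa=\overline\fa}\frac{\Lambda(\fa)\xi_{d,\alpha}(\fa)}{|\fa|^{1+w}},
\qquad\re w>0.
\end{equation}

To describe its Laurent coefficients, let $\chi_4$ be the non-trivial Dirichlet character modulo
$4$, let $\delta_0(j)$ be $1$ for $j=0$ and $0$ otherwise, and put
\[
f(s):=(s-1)\zeta(s),\qquad \zeta_{4,3}(s):=\prod_{p\equiv3\md4}(1-p^{-s})^{-1},\qquad
\Li_{-j}(x):=\sum_{n\ge1}n^jx^n.
\]
For $j\ge0$ define $c_j=c_j(d,\alpha)$ by
\begin{equation}\label{def-c}
\begin{split}
c_j:={}&-\delta_0(j)\log2\pi
+\frac{(-1)^{\alpha+j}}{j!}\bigg(\Big(\frac{f'}f\Big)^{(j)}(1)
-\Big(\frac{L'}L\Big)^{(j)}(1,\chi_4)\bigg)\\
&+(-1)^\alpha\frac{(\log2)^{j+1}}{j!}\Li_{-j}(\tfrac12)
+(-1)^j\frac{2^{j+1}}{j!}\Big(\frac{\zeta_{4,3}'}{\zeta_{4,3}}\Big)^{(j)}(2)+e_j,
\end{split}
\end{equation}
where
\[
e_j:=\begin{cases}
\displaystyle-\frac2{j!}\Big(\frac{\log2}2\Big)^{j+1}
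\Li_{-j}\Big(\frac{(-1)^{\alpha/4}}{\sqrt2}\Big)&\text{if }4\mid\alpha,\\[3mm]
\displaystyle\frac2{j!}\sum_{p\mid d,\ p\equiv3\md4}(\log p)^{j+1}
\Li_{-j}\Big(\frac{(-1)^\alpha}p\Big)&\text{if }4\nmid\alpha.
\end{cases}
\]

\begin{lem}\label{laurent}
We have $c_j\ll_j\Delta$ and, in the whole half-plane $\re w>0$,
\begin{equation}\label{expansion}
G(w)=-\frac{(-1)^\alpha}w+\sum_{j=0}^{J-1}c_j(-w)^j
+O\Big(\Delta\,\frac{|w|^{J+1}}{\re w}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $s=1+w$. By Lemma~\ref{characters},
\[
G(w)=-\log2\pi-2\sum_{p\equiv3\md4}\ \sum_{n\ge1}\frac{(-1)^{\alpha n}\log p}{p^{ns}}+E(s),
\]
where
\[
E(s):=\begin{cases}
-\log2\,\sum_{n\ge1}(-1)^{\alpha n/4}\,2^{-ns/2}&\text{if }4\mid\alpha,\\[1mm]
2\sum_{p\mid d,\ p\equiv3\md4}\log p\,\sum_{n\ge1}(-1)^{\alpha n}p^{-ns}&\text{if }4\nmid\alpha.
\end{cases}
\]
For odd $p$, the number $1-\chi_4(p^n)$ is $2$ if $p\equiv3\md4$ and $n$ is odd, and is $0$
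otherwise. Separating odd from even $n$ thus gives
\begin{equation}\label{G-formula}
G(w)+\frac{(-1)^\alpha}w=-\log2\pi
+(-1)^\alpha\Big(\frac{f'}f(s)-\frac{L'}L(s,\chi_4)+\sum_{n\ge1}\frac{\log2}{2^{ns}}\Big)
+2\frac{\zeta_{4,3}'}{\zeta_{4,3}}(2s)+E(s).
\end{equation}
Now $f(1)=1$ and $L(1,\chi_4)=\frac\pi4$ are non-zero, and $E(s)\ll1+\sum_{p\mid d}\log p=\Delta$
for $\re s\ge\frac34$. So there is an absolute constant $0<\rho\le\frac18$ such that the right
side of \eqref{G-formula} is holomorphic and $O(\Delta)$ on $|w|\le2\rho$. Its coefficient of
$(-w)^j$ is \eqref{def-c}, term by term, because for $|x|<1$ the coefficient of $(-w)^j$ in
$\sum_{n\ge1}x^nq^{-nw}$ is $(\log q)^j\Li_{-j}(x)/j!$.

Cauchy's estimates give $c_j\ll_j\Delta$, and show that the remainder in \eqref{expansion} is
$O(\Delta|w|^J)$ for $|w|\le\rho$. This suffices, as $\re w\le|w|$. For $|w|>\rho$, we bound
\eqref{def-G} trivially:
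\[
G(w)\ll1+\Big|\frac{\zeta'}\zeta(1+\re w)\Big|\ll1+\frac1{\re w}.
\]
In this range, therefore, each term of \eqref{expansion} is itself $O(\Delta|w|^{J+1}/\re w)$.
\end{proof}

\begin{prop}\label{one-character}
For every test function $\phi$ and every $J\ge1$,
\[
\cD(\phi,\xi_{d,k})=\phat(0)-\frac{(-1)^\alpha}2\phi(0)
+\sum_{j=0}^{J-1}\frac{c_j\,\phat^{(j)}(0)}{\cL_k^{j+1}}+\Us(k)
+O\Big(\frac\Delta{\cL_k^{J+1}}+\frac1k\Big).
\]
\end{prop}

\begin{proof}
By Stirling's formula, the real part of $\Gamma'/\Gamma$ in \eqref{explicit} is
$\log\frac k2+O((1+|x|)/k)$. The first term of \eqref{explicit} is therefore
$\phat(0)-\phat(0)(\log2\pi)/\cL_k+O(1/k)$.

Moving the integral that defines $\phat$ to the line $\R-i$, we have
\begin{equation}\label{shifted}
\phat^{(j)}(u)=\int_{\R-i}\phi(x)(-2\pi ix)^je^{-2\pi iux}\dd x\qquad(j\ge0).
\end{equation}
On this line $w:=2\pi ix/\cL_k$ has real part $2\pi/\cL_k>0$, so \eqref{def-G} converges
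absolutely and may be integrated term by term. With \eqref{shifted} for $j=0$, this turns
\eqref{explicit} into
\[
\cD(\phi,\xi_{d,k})=\phat(0)+\frac1{\cL_k}\int_{\R-i}\phi(x)\,G\Big(\frac{2\pi ix}{\cL_k}\Big)\dd x
+\Us(k)+O\Big(\frac1k\Big).
\]
Insert \eqref{expansion}. The pole contributes
\[
-\frac{(-1)^\alpha}{2\pi i}\int_{\R-i}\frac{\phi(x)}x\dd x=-\frac{(-1)^\alpha}2\phi(0).
\]
Indeed, the integrals of the odd function $\phi(x)/x$ over $\R-i$ and over $\R+i$ have sum $0$
and difference $2\pi i\phi(0)$. The term $c_j(-w)^j$ contributes
$c_j\phat^{(j)}(0)\cL_k^{-j-1}$, by \eqref{shifted} at $u=0$. Finally
$|w|^{J+1}/\re w=(2\pi/\cL_k)^J|x|^{J+1}$, so the rapid decay of $\phi$ shows that the remainder
contributes $O(\Delta\cL_k^{-J-1})$.
\end{proof}

\section{Computing $\cD(K;\phi,\cF_d^\alpha)$}\label{average}

Averaging over $k$ replaces the coefficients of Proposition~\ref{one-character} by
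\begin{equation}\label{def-C}
C_m(d,\alpha,\phi):=(m-1)!\sum_{\substack{0\le j\le m-1\\ j\text{ even}}}
c_j(d,\alpha)\frac{\phat^{(j)}(0)}{j!}.
\end{equation}

\begin{prop}\label{averaged}
For every test function $\phi$, and all $J\ge1$, $0<\nu<1$ and $K\ge8$,
\begin{multline*}
\cD(K;\phi,\cF_d^\alpha)=\phat(0)-\frac{(-1)^\alpha}2\int_\R\phat(u)\dd u
+\sum_{m=1}^J\frac{C_m(d,\alpha,\phi)}{\cL_K^m}\\
+\frac8K\sumk_k\Us(k)+O\Big(\frac\Delta{\cL_K^{J+1}}+\frac{(KM)^\nu\cL_K}K\Big).
\end{multline*}
\end{prop}

\begin{proof}
For $m\ge1$ let $I_m:=\int_\alpha^K\cL_t^{-m}\dd t$. The integrand is decreasing and lies in
$(0,1)$, so $8\sum_k^*\cL_k^{-m}=I_m+O(1)$. Integration by parts gives
$I_m=K\cL_K^{-m}+mI_{m+1}+O(1)$. Also $\cL_t\ge\nu\cL_K$ for $t\ge(KM)^\nu$, whence
$I_{J+1}\ll K\cL_K^{-J-1}+(KM)^\nu$. Iterating the recursion, we get for $0\le j\le J$ that
\[
\frac8K\sumk_k\frac1{\cL_k^{j+1}}=\sum_{j<m\le J}\frac{(m-1)!}{j!\,\cL_K^m}
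+O\Big(\frac1{\cL_K^{J+1}}+\frac{(KM)^\nu}K\Big).
\]
Now average Proposition~\ref{one-character}. The main terms take the stated form because
$\phi(0)=\int_\R\phat(u)\dd u$ and $\phat^{(j)}(0)=0$ for odd $j$. For the error terms, use
$\sum_k^*1=K/8+O(1)$, $\sum_k^*1/k\ll\cL_K$ and $c_j\ll\Delta\le\cL_K$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{split}

It remains to bound the split primes. The only property of $\Lambda$ that we need is
$0\le\Lambda(\fa)\le2\log|\fa|$.

\begin{prop}\label{split-bound}
Given a test function $\phi$, put $h(u):=u\phat(u)$ and $V(y):=\int_y^\infty|h'(u)|\dd u$. Then
\[
\Big|\sumk_k\Us(k)\Big|\le4\sum_{a\ge2}(1+\log a)\,V\Big(\frac{\log a}{\cL_K}\Big).
\]
\end{prop}

\begin{proof}
Every non-zero ideal $\fa$ has a generator $z$ with argument $\theta\in(-\frac\pi4,\frac\pi4]$,
and $\fa=\overline\fa$ if $\theta\in\{0,\frac\pi4\}$. So an ideal $\fa\ne\overline\fa$ is
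generated by $z=a\pm bi$ with $0<b<a$. By Lemma~\ref{characters}(i), the values $\xi_{d,k}(\fa)$
form a geometric progression with ratio $e^{8i\theta}$. Since $|z|^3\le2a^2(a+b)$, we obtain for
every interval $I$ that
\begin{equation}\label{geometric}
\frac1{|\fa|}\Big|\sumk_{k\in I}\xi_{d,k}(\fa)\Big|\le\frac1{|z|\,|\sin4\theta|}
=\frac{|z|^3}{|\im z^4|}=\frac{|z|^3}{4ab(a^2-b^2)}\le\frac12\Big(\frac1b+\frac1{a-b}\Big).
\end{equation}

Put $y_t:=\log|\fa|/\cL_t$. The term of $\fa$ in \eqref{def-U}, summed over $k$, equals
\[
-\frac{\Lambda(\fa)}{\log|\fa|}\sumk_k\frac{\re\xi_{d,k}(\fa)}{|\fa|}\,h(y_k)
=\frac{\Lambda(\fa)}{\log|\fa|}\int_{y_K}^\infty h'(u)
\sumk_{k:\ y_k\le u}\frac{\re\xi_{d,k}(\fa)}{|\fa|}\dd u.
\]
As $y_t$ decreases with $t$, the condition $y_k\le u$ defines an interval, and \eqref{geometric}
applies. Since $y_K\ge\log a/\cL_K$, the last expression is at most
$(\frac1b+\frac1{a-b})V(\log a/\cL_K)$ in absolute value. Summing over the two signs, over
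$0<b<a$ and over $a$ proves the proposition.
\end{proof}

If $\mathrm{supp}(\phat)\subset[-\nu,\nu]$, then $V$ is bounded and vanishes on $[\nu,\infty)$.
Only the terms with $a\le(KM)^\nu$ then remain in Proposition~\ref{split-bound}, and so
\[
\frac8K\sumk_k\Us(k)\ll\frac{(KM)^\nu\cL_K}K.
\]
Inserting this in Proposition~\ref{averaged} gives Theorem~\ref{thm-main}.\qed

\begin{rem}
Suppose only that $\mathrm{supp}(\phat)\subset[-1,1]$. Then $h$ vanishes to infinite order at
$1$, so $V(y)\ll(1-y)^{J+3}$ on $[0,1]$, and Proposition~\ref{split-bound} gives
\[
\frac8K\sumk_k\Us(k)\ll\frac{1}{K\cL_K^{J+2}}\int_0^{KM}\Big(\log\frac{KM}t\Big)^{J+3}\dd t
=\frac{(J+3)!\,M}{\cL_K^{J+2}}.
\]
Apply Proposition~\ref{averaged} with $\nu=\frac12$. It follows that the expansion of
Theorem~\ref{thm-main} holds for these test functions too, with error
$O((1+\log|d|)(\log(KM))^{-J-1})$, as soon as $K\ge\max(8,e^M)$.
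\end{rem}

\end{document}
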